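# Submodular Max-Min Allocation with Few Agent Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** In max-min allocation, also known as the Santa Claus problem, indivisible items are divided among agents so as to maximize the smallest value an agent receives. For monotone submodular valuations, the optimal ratio $1-1/e-\varepsilon$ is known to be achievable when the number of agents is constant. We show that it suffices for the number of *distinct valuations* to be constant. For every fixed $t$ and $\varepsilon>0$, we give a randomized polynomial-time $(1-1/e-\varepsilon)$-approximation for any number of agents of $t$ types, using only value queries. A better constant requires exponentially many queries.

**Keywords:** max-min allocation, submodular functions, hypergraph matching, absorption

## 1 Introduction

An instance of submodular max-min allocation consists of a set $N$ of $n$ items and a set of agents. Each agent has a monotone submodular valuation $f\colon 2^N\to\mathbb R_{\ge0}$ with $f(\varnothing)=0$, accessed by value queries. The goal is to give the agents disjoint bundles whose minimum value is as large as possible.

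No constant approximation is known in general. Polynomial-time algorithms lose a factor $n^{\varepsilon}$, both for additive valuations [9] and for submodular ones [2]. Two special cases are better understood. For a constant number of agents, Chekuri et al. [10] give a $(1-1/e-\varepsilon)$-approximation. For many agents with one common valuation, a line of work starting with Krause et al. [18] has reached the ratio $0.4$ [6].

We study a common generalization of these cases. There are $t$ *types*, and the $k_j$ agents of type $j$ share the valuation $f_j$. The numbers $k_j$ are part of the input and may have very different magnitudes. We know of no earlier algorithm that exploits a bound $t\ge2$ on the number of types. Our main result determines the approximability for every fixed $t$.

**Theorem 1.1.** *For every fixed $t$ and $\varepsilon>0$, submodular max-min allocation with $t$ types has a randomized polynomial-time algorithm that finds a $(1-1/e-\varepsilon)$-approximate solution with high probability.*

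We prove a stronger statement, in which each type has its own target.

**Theorem 1.2.** *For every fixed $t$ and $\varepsilon>0$ there is a randomized polynomial-time algorithm with the following guarantee. If some allocation gives every agent of each type $j$ value at least $T_j$, then with high probability the algorithm finds an allocation giving every such agent at least $(1-1/e-\varepsilon)T_j$.*

Theorem 1.1 follows because the optimum lies in $[f_j(\{u\}),\,nf_j(\{u\})]$ for some type $j$ and item $u$, so it can be guessed within a factor $1+\varepsilon$. The exponent of the running time grows very quickly with $t$ and $1/\varepsilon$.

The ratio is optimal already for one type. This is essentially known from lower bounds for welfare maximization [17, 19], and Appendix A gives a short proof in their style.

**Theorem 1.3.** *For every $\varepsilon>0$, a $(1-1/e+\varepsilon)$-approximation requires $2^{\Omega(n)}$ value queries, even when $t=1$.*

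### 1.1 Our Techniques

Agents of one type can exchange parts of their optimal bundles. Mixing these bundles at random preserves a $1-1/e$ fraction of the value in expectation, a fact used for welfare maximization in [7, 22]. We condition on the mixture being good and correct the resulting bias with prices. A theorem of Kahn [15] then serves all but a small fraction of the agents of each type.

The difficulty lies in the remaining agents. A small error for a numerous type can exceed the entire share of a rare type. We address this in three steps.

- We extract items that the fractional solution does not need. With their help, any bundle of the fractional solution can be replaced by a *witness* of at most two of its items.
- We color the items with constantly many colors, so that a small fraction of the witnesses can be replaced by arbitrary items of the same colors. For two-item witnesses we use the absorbing method of Rödl et al. [20].
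- What remains is an integer program of constant dimension. The optimal allocation shows that it is feasible, and the proximity argument of Cook et al. [11] gives a solution close to our fractional one.

Keevash et al. [16] also combine absorption with a lattice of bounded dimension, in order to find perfect matchings in dense hypergraphs.

### 1.2 Related Work

For additive valuations and arbitrarily many types, beating $1/2$ is NP-hard [4]. The first general algorithms for submodular valuations had polynomial approximation factors (see [14]). The restricted assignment case admits an $O(\log\log n)$-approximation [1].

With one type, the optimum is the *maximin share* of the valuation. Algorithms for maximin-share allocations [3, 13, 21] therefore give constant ratios for this case, up to $10/27$. Feige and Grinberg [12] study such allocations for many agents. With several types, the maximin shares can be much smaller than our benchmark, because different types may want different items.

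## 2 Preliminaries

We write $f(A\mid S)=f(A\cup S)-f(S)$ and $w(A)=\sum_{u\in A}w_u$. For $w\in\mathbb R_{\ge0}^N$, let $\Pi(w)$ be a Poisson process on $N$ with intensity $w$, and let $R(w)$ be its support. Thus $R(w)$ contains each item $u$ independently with probability $1-e^{-w_u}$.

In this section $f$ is monotone and submodular with values in $[0,1]$, and $\Phi(w)=\mathbb E f(R(w))$. We have
$$\tfrac{d}{dz}\Phi(zw)=\mathbb E\sum_u w_uf(u\mid R(zw)).$$
Our algorithms estimate expectations by sampling, with exponentially small failure probability. The first lemma is the standard correlation gap argument [7].

**Lemma 2.1.** *Let $b\in[0,1]$, draw $z\in[0,1]$ uniformly, and let $S=R(zw)$. If $f(S)+\sum_u w_uf(u\mid S)\ge b$ with probability at least $1-\varepsilon$, then $\Phi(w)\ge(1-1/e)b-\varepsilon$.*

*Moreover, if $C$ consists of independent draws from distributions $\pi_1,\dots,\pi_c$, then $\mathbb Ef(C\cup R(w))\ge\Phi(w+\sum_i\pi_i)$.*

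*Proof.* Integrating the derivative of $e^z\Phi(zw)$ over $[0,1]$ gives $e\Phi(w)\ge(e-1)b-e\varepsilon$. For the second claim, $\mathbb Ef(S\cup R(\pi))\le f(S)+\sum_u\pi_uf(u\mid S)$ for every set $S$. The right side is the expected value after adding one draw from $\pi$. Apply this to each $\pi_i$ in turn. ∎

**Lemma 2.2.** *Let $\xi\in(0,1)$ and $\Lambda(\xi)=100/\xi^2$. Given $w\ge0$, one can find a set $Q$, called a* proxy *of $w$, such that*
$$\sum_uw_uf(u\mid Q)\le\xi\qquad\text{and}\qquad\mathbb Ef\big(Q\mid R(\Lambda(\xi)w)\big)\le\xi .$$

*Proof.* Since $\Phi(zw)$ is concave in $z$ and at most $1$, its derivative is at most $1/z$. Take $Q=R(10w/\xi)$. Using $f(Q\mid S)\le\sum_{u\in Q}f(u\mid S)$, both quantities have expectation at most $\xi/10$. Hence both are at most $\xi/2$ with probability at least $3/5$. We test this and repeat if necessary. ∎

**Lemma 2.3.** *If $f(u\mid B)\le\delta$ whenever $w_u>0$, then $\operatorname{Var}f(B\cup R(w))\le\delta$.*

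*Proof.* Let $\Delta_u$ be the loss caused by deleting $u$ from $R(w)$. Then $\Delta_u\le\delta$ and $\sum_u\Delta_u\le1$. By the Efron–Stein inequality, the variance is at most $\mathbb E\sum_u\Delta_u^2\le\delta$. ∎

We use the following form of the Frankl–Rödl–Pippenger theorem.

**Lemma 2.4 (Kahn [15]).** *For every $c$ and $\eta>0$ there is $\zeta>0$ with the following property. Suppose a hypergraph with edges of size at most $c$ has a fractional matching of weight $W$, in which the edges through any two distinct vertices weigh at most $\zeta$ in total. Then it has a matching of size at least $(1-\eta)W$.*

The last lemma is a variant of the proximity theorem of [11], with the same proof.

**Lemma 2.5.** *For every integer matrix $M$ there is a constant $C_M$ with the following property. If $Mx\le b$ has an integer solution, and a real vector $x$ obeys $Mx\le b+s\mathbf 1$ with $s\ge1$, then some integer solution is within distance $C_Ms$ of $x$.*

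*Proof.* Let $x^*$ be an integer solution. Consider the cone of vectors on which each row of $M$ has the same weak sign as on $x-x^*$. There are finitely many such cones, each generated by finitely many integer vectors. Write $x-x^*=\sum_ia_ig_i$ using these generators, with $a_i\ge0$. Let $x'=x^*+\sum_i\max\{0,\lfloor a_i-s\rfloor\}g_i$, which is within distance $O(s)$ of $x$.

If a row has a larger value at $x'$ than at $x^*$, then it is non-negative on all the generators. It is also at least $1$ on a generator whose coefficient dropped by at least $s$. So its value at $x'$ is at least $s$ below its value at $x$. Hence $Mx'\le b$. ∎

## 3 The Relaxation

Sections 3–7 prove Theorem 1.2. We begin with a normalization.

**Reduction 1.** *We may assume that $T_j=1$ and $f_j\le1$ for all $j$, that $1/\varepsilon$ is an integer of size at least $10^3$, and that the required value is $\alpha=1-1/e-9\varepsilon$.*

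*Proof.* Ignore types with $T_j=0$, replace $f_j$ by $\min\{1,f_j/T_j\}$, and decrease $\varepsilon$. ∎

A set is *satisfying* for a type if its value is at least $\alpha$. Fix disjoint *optimal bundles* of value $1$, one per agent. We omit the index of $f_j$ when the type is clear. To *guess* means to try all of polynomially many possibilities. This is safe because every output can be verified.

We use the following constants:
$$L=100t+1,\quad m=600tL,\quad \xi=10^{-10}/m,\quad\Lambda=\Lambda(\xi),\quad\beta=\tfrac12(\varepsilon/2)^{1/\varepsilon},$$
$$\rho=(\beta/\Lambda)^2,\quad\theta=\rho^{302},\quad\eta=\theta/(10^4m),\quad\delta=\varepsilon^5\eta^2/100 .$$
From now on, asymptotic notation hides factors depending only on $t$ and $\varepsilon$.

Fix an order of the items. For a type $j$ and a set $K$ with $|K|\le1/\delta$, define
$$\omega(u)=\begin{cases}f_j(u\mid\{v\in K:v<u\})&u\in K,\\ f_j(u\mid K)&u\notin K.\end{cases}$$
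A *template* $\tau=(j,K,y)$ has a vector $y\ge0$ that equals $1$ on $K$ and vanishes at every $u\notin K$ with $\omega(u)>\delta$. It must obey the following strengthening of Wolsey's inequalities [23]:
$$f_j(S)+\sum_uy_u\min\{f_j(u\mid S),\omega(u)\}\ge1\qquad\text{for all }S\subseteq N. \tag{1}$$

Every optimal bundle $O$ gives a template. Build $K\subseteq O$ by adding items of marginal value above $\delta$ as long as possible, and let $y=\mathbf 1_O$. Adding the items of $O$ to $S$, starting with those of $K$ in order, proves (1).

Our linear program has one template for each pair $(j,K)$, with a weight $\lambda_\tau\ge0$. It requires that the templates of type $j$ have total weight $k_j$ and that $\sum_\tau\lambda_\tau y^\tau\le\mathbf 1$. All constraints are linear in the polynomially many variables $\lambda_\tau$ and $\lambda_\tau y^\tau_u$.

We handle (1) by the round-or-cut method [8]. The ellipsoid method proposes a point obeying the other constraints. We use (1) only at sets that the algorithm constructs, or to verify the hypothesis of Lemma 2.1. In the first case we test (1) at that set, and in the second case at polynomially many sampled sets. A failed test gives a separating hyperplane. If all tests pass, the hypothesis holds with high probability.

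Section 6 solves at most $L$ such programs in sequence. When a point of one of them is cut off, we restart the later ones. This takes polynomial time, so we argue below as if (1) holds.

The *heavy part* of a template is $H=\{u\in K:\omega(u)>\varepsilon\}$, and its *light vector* is $q=y-\mathbf 1_H$. Since $\omega(K)\le1$, we have $|H|\le1/\varepsilon$. Also, $K\setminus H$ can be split into $1/\varepsilon$ possibly empty parts, each of $\omega$-weight at most $2\varepsilon$.

To *trim* a template, delete a uniformly random one of these parts from $K$, and call the remaining set $C$ the *core*. The *dust* $x$ equals $(1-\varepsilon)y$ outside $K$ and $0$ on $K$. Then
$$y=\mathbb E\mathbf 1_C+x+\varepsilon q. \tag{2}$$
By (1), every outcome obeys, for all sets $S$ and $E$,
$$f(S)+\sum_{u\in C}f(u\mid S)+(1-\varepsilon)\sum_{u\notin E}x_uf(u\mid S)\ge1-4\varepsilon-\delta\,x(E). \tag{3}$$

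## 4 Serving Almost All Agents

Suppose the items are colored. The *pattern* $\operatorname{pat}(A)$ of a set $A$ is the vector counting its items of each color. This section considers a distribution over trimmed templates of one type whose cores all have the same pattern. We list each core by color, as a tuple of length $c\le1/\delta$. Let $\mu=\mathbb E\mathbf 1_C$ and $\bar x=\mathbb Ex$.

**Lemma 4.1.** *Let $\pi_i$ be the distribution of the $i$-th item of the core. One can compute a vector $x^*\le\bar x$ and a set of* good *tuples such that:*

- *the good tuples have measure at least $\varepsilon$ under $\pi_1\times\dots\times\pi_c$;*
- *$\Pr[f(C\cup R(x^*))<\alpha]\le2\eta$ for every good tuple $C$.*

*Proof.* Apply Lemma 2.2 with parameter $\varepsilon\eta$ to $\varepsilon\bar x/\Lambda(\varepsilon\eta)$. This gives a set $Q$ with
$$\mathbb Ef(Q\mid R(\varepsilon\bar x))\le\varepsilon\eta\qquad\text{and}\qquad\sum_u\bar x_uf(u\mid Q)\le100/(\varepsilon^2\eta).$$
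The set $E=\{u:f(u\mid Q)>\varepsilon^2\eta\}$ therefore has $\delta\bar x(E)\le\varepsilon$. Let $x'$ equal $(1-\varepsilon)\bar x$ outside $E$ and $0$ on $E$. Define $x^*=\varepsilon\bar x+x'$ and $Y(C)=\mathbb Ef(C\cup Q\cup R(x'))$.

Averaging (3) and applying Lemma 2.1 gives $\mathbb EY(C)\ge1-1/e-5\varepsilon$ under the product distribution. Since $Y\le1$, we have $Y(C)\ge1-1/e-6\varepsilon$ with probability at least $\varepsilon$. By estimating $Y$, we declare all these tuples good, and no tuple with $Y(C)<1-1/e-7\varepsilon$.

Fix a good tuple $C$. By Lemma 2.3, $f(C\cup Q\cup R(x'))\ge Y(C)-\varepsilon$ except with probability $\eta$. By Markov's inequality, $f(Q\mid R(\varepsilon\bar x))\le\varepsilon$ except with probability $\eta$. When both hold, $f(C\cup R(x')\cup R(\varepsilon\bar x))\ge\alpha$. ∎

Using only good tuples may overload some items. The next lemma corrects this and produces disjoint bundles.

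**Lemma 4.2.** *There is a constant $G$ such that one can compute vectors $x_1,\dots,x_G\ge0$ with $\sum_ix_i\le G\bar x$ and the following property. Let $Z,D_1,\dots,D_G$ be disjoint random sets. Suppose each pair $(Z,D_i)$ is within total variation distance $\eta$ of an independent pair $(\Pi(G\mu),R(x_i))$.*

*Then exhaustive search finds, in expectation, at least $(1-7\eta)G$ disjoint satisfying sets $C\cup D_i$. Here the indices $i$ are distinct, and each $C\subseteq Z$ has the common pattern.*

We call $(Z,D_1,\dots,D_G)$ a *kit*.

*Proof.* We first balance the load by Blackwell's approachability argument [5]. We work on the support of $\mu$, with the norm $\|g\|^2=\sum_ug_u^2/\mu_u$. We run $T=\lceil(2/(\delta\varepsilon\eta))^2\rceil$ iterations, and iteration $i$ produces a load vector $\ell_i\le\mu/\varepsilon$.

In iteration $i$, let $g=\sum_{i'<i}(\ell_{i'}-\mu)$, and give $u$ the price $g_u^+/\mu_u\le T/\varepsilon$. Classify the cores by the integer parts of the prices in their $c$ positions. There are at most $B=(T/\varepsilon+1)^c$ classes. Discard those of probability below $\eta/B$.

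Apply Lemma 4.1 to each remaining class $h$, whose probability we denote by $a_h$. Let $x^*_h$ be the resulting vector, and let $\nu_h$ be the product distribution conditioned on the tuple being good. Define $\ell_i(u)$ as the sum over $h$ of $a_h$ times the expected number of occurrences of $u$ under $\nu_h$.

Conditioning multiplies probabilities by at most $1/\varepsilon$, so $\ell_i\le\mu/\varepsilon$. It preserves the integer parts of the prices, so the price of $\ell_i$ exceeds that of $\mu$ by at most $c$. Therefore $\|g^+\|^2$ grows by at most $2c+c/\varepsilon^2$ per iteration. By Cauchy–Schwarz, the average load $\bar\ell$ obeys
$$\sum_u(\bar\ell_u-\mu_u)^+\le\sqrt c\cdot\sqrt{3c/(\varepsilon^2T)}\le\eta .$$

For every retained class $h$ of every iteration, assign $\lfloor Ga_h/T\rfloor$ indices to $h$ and give them the vector $x_h^*$. The other indices get the zero vector. Then $\sum_ix_i\le G\bar x$, and at least $(1-\eta)G-O(1)$ indices are assigned. In the rest of this proof, hidden constants do not depend on $G$.

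Form a hypergraph on the assigned indices and the points of $\Pi(G\mu)$. An index of class $h$ and $c$ distinct points with items $u_1,\dots,u_c$ form an edge of weight
$$\nu_h(u_1,\dots,u_c)\Big/\prod_{i=1}^c(G\mu_{u_i})=O(G^{-c}).$$
By the Mecke formula, the total weight at an index has mean $1$, and the total weight at a point with item $u$ has mean at most $\bar\ell_u/\mu_u$. Both have variance $O(1/G)$, being Poisson $U$-statistics with bounded kernels.

The expected total overload of the vertices is thus at most $\eta G+O(\sqrt G)$. Reducing weights to remove it leaves a fractional matching of expected weight at least $(1-2\eta)G-O(\sqrt G)$. Except with probability $O(1/G)$, there are at most $2cG$ points. In that case the edges through any two vertices weigh $O(1/G)$.

For large $G$, Lemma 2.4 gives a matching of good tuples of expected size at least $(1-4\eta)G$, which depends only on $\Pi(G\mu)$. Adding $R(x_i)$ fails with probability at most $2\eta$ per index. Passing to $(Z,D_i)$ loses another $\eta$ per index. The search takes constant time, since we may give up when $|Z|>2cG$. ∎

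## 5 Witnesses

This section develops the tools for serving the agents that the kits miss.

### 5.1 Splitting a Solution into Families

A *witness* of a template over a set $B$ is a set $A\subseteq H$ of one of two forms:

- $|A|\le1$ and $f(B\cup A)\ge0.65$;
- $|A|=2$ and $f(B\cup A)\ge0.98$.

We apply the following algorithm to each type in a solution of the linear program. Averages are weighted by $\lambda$, and proxies have parameter $\xi$.

**Algorithm 1: Splitting into Families.** Let $B=\varnothing$, and let $\mathcal T$ contain the templates of the type that have positive weight. For $\ell=1,2,\dots$:

1. Remove from $\mathcal T$ every template with a witness over $B$, and fix a smallest witness for it. Group the removed templates by the size of this witness into at most three *families* with *base* $B$. Stop if $\mathcal T$ is empty.
2. Call the templates of $\mathcal T$ the *donors* of level $\ell$. Let $w'$ be the average of their light vectors, and let $Q'$ be a proxy of $w'$.
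3. Call an item $u\in H$ of a donor *spare* if $f(B\cup Q'\cup(H\setminus\{u\}))\ge0.65$. Let $w''$ be the average indicator vector of the spare items, and let $Q''$ be a proxy of $w''$.
4. Add $Q'\cup Q''$ to $B$. The pairs $(w',Q')$ and $(w'',Q'')$ are the two *resources* of level $\ell$.

**Lemma 5.1.** *Algorithm 1 creates at most $100$ levels.*

*Proof.* We show that each level raises $f(B)$ by at least $0.01$. Let $B'=B\cup Q'$ and $B''=B'\cup Q''$. By Lemma 2.2, some donor obeys
$$\sum_uq_uf(u\mid Q')+\sum_{u\text{ spare}}f(u\mid Q'')\le2\xi .$$
Applying (1) at $B'\cup H$ gives $f(B'\cup H)\ge1-2\xi$.

Let $A$ be the set of items of $H$ that are not spare. Deleting any one of them from $B'\cup H$ loses more than $1/3$, so $|A|\le2$. Also $f(B''\cup A)\ge1-4\xi$. The donor has no witness over $B$, and so $f(B\cup A)<0.98$. By submodularity, $f(B'')-f(B)\ge0.02-4\xi$. ∎

Proxies are never allocated. We allocate copies of them instead, where a *copy* of $Q$ is a set $S$ with $f(Q\mid S)\le10^{-7}$. Submodularity gives the following.

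**Observation 5.2.** *Let $B$ be a union of at most $2\cdot10^4$ proxies, and suppose $f(A\cup B)\ge0.64$. Then $A$ together with one copy of each of these proxies is satisfying.*

### 5.2 Absorbing Pairs

A *pair family* is a family whose witnesses have size two. Fix one, with base $B$, and let $g(S)=f(B\cup S)$. Call an item $v$ a *half* if $g(\{v\})\ge0.33$, and write $u\sim v$ if $g(\{u,v\})\ge0.64$.

Both items of a witness $\{a,b\}$ are halves, because neither is a witness alone. For every half $v$,
$$g(\{v,a\})+g(\{v,b\})\ge0.98+0.33,\quad\text{and hence}\quad v\sim a\ \text{ or }\ v\sim b. \tag{4}$$

A witness $(a,b)$ *absorbs* two items $(v,v')$ if $v\sim a$ and $v'\sim b$. Two witnesses $(a,b)$ and $(a',b')$ absorb them if $v\sim b$, $v'\sim b'$ and $a\sim a'$. In either case, when all these items are distinct, they can be regrouped into pairs related by $\sim$.

Let $\pi$ be the distribution of the witness of a $\lambda$-random template of the family, in random order. Let $\kappa=10^{-3}$. We call $(v,v')$ *absorbable* if it is absorbed with probability at least $\kappa$ by one sample from $\pi$, or with probability at least $\kappa$ by two independent samples.

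**Lemma 5.3.** *One can compute sets $V_1,V_2\subseteq N$ such that:*

- *no witness of the family is contained in $V_1$ or in $V_2$;*
- *any two halves that are not both in $V_1$, and not both in $V_2$, are absorbable.*

*Proof.* For a half $v$, let $\Gamma(v)=\{(a,b):v\sim a\}$ and $\Gamma'(v)=\{(a,b):v\sim b\}$. By (4), these sets cover all ordered witnesses, and each has measure at least $1/2$.

Suppose two halves $(v,v')$ are not absorbable, and let $Y=\Gamma'(v)$. Then $\pi(\Gamma(v)\cap\Gamma'(v'))<\kappa$. Reversing the order of the witnesses gives $\pi(Y\cap\Gamma(v'))<\kappa$, and hence $\pi(Y\setminus\Gamma'(v'))<\kappa$. It follows that:

1. $1/2\le\pi(Y)\le1/2+\kappa$;
2. each of $\Gamma(v)$ and $\Gamma(v')$ meets $Y$ in measure below $2\kappa$;
3. two independent samples both lie in $Y$ and have $a\sim a'$ with probability below $2\kappa$.

If no such $(v,v')$ exists, take $V_1=V_2=\varnothing$. Otherwise fix one, and call its set $Y_0$. Let $V_1$ contain the halves $u$ with $\pi(\Gamma(u)\cap Y_0)<1/5$. Let $V_2$ contain those with $\pi(\Gamma(u)\setminus Y_0)<1/5$.

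For a witness $\{u,u'\}$, (4) shows that $\Gamma(u)\cup\Gamma(u')$ covers everything. Both $Y_0$ and its complement have measure above $2/5$, which proves the first claim.

Now take any non-absorbable $(v,v')$ and its set $Y$. If $\pi(Y\cap Y_0)\le1/10$, then $\pi(Y\cup Y_0)\ge9/10$, and property 2 gives $v,v'\in V_2$.

Otherwise, by property 3, some $(a,b)\in Y\cap Y_0$ has $\pi(\Gamma(a)\cap(Y\cup Y_0))\le40\kappa$. Since $\pi(\Gamma(a))\ge1/2$, we get $\pi(Y\cup Y_0)\le1/2+40\kappa$. Thus $\pi(Y_0\setminus Y)\le40\kappa$, and property 2 gives $v,v'\in V_1$. ∎

## 6 Choosing the Fractional Solution

We need a fractional solution whose resources also provide witnesses for all but constantly many *optimal* bundles. Let $s_{\max}$ be a constant specified in Section 7.1. Let $S_1\ge\dots\ge S_L=1$ be integer constants specified below.

We maintain a set $U_j$ for each type, initially empty. A template of type $j$ is *open* if no $A\subseteq H$ with $|A|\le2$ has $f_j(U_j\cup A)\ge0.64$. An optimal bundle is open if its template is.

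**Algorithm 2: Choosing the Solution.** In round $i=1,2,\dots$, guess whether some type $j$ has at least $S_i$ open optimal bundles.

1. If so, solve the linear program with the added constraint that the open templates of type $j$ weigh at least $S_i$. Run Algorithm 1. Some family of type $j$ has open templates of weight at least $S_i/303$. Add its base to $U_j$.
2. Otherwise, call the agents with open bundles *special*, and let $z_j<S_i$ be their number in type $j$. Let $\delta_*=\varepsilon^2/(100tS_is_{\max})$. For each special agent, guess the set $K$ of the template of its bundle, defined with $\delta_*$ in place of $\delta$. Solve the linear program with a separate template of weight $1$ for each special agent, and with $k_j-z_j$ other agents of type $j$. Run Algorithm 1 on the other templates, and stop.

For correct guesses all these programs are feasible. In case 1, an open template has a witness $A$ over the added base $B$. Hence $f_j(U_j\cup A)<0.64$ and $f_j(B\cup A)\ge0.65$, so $f_j(U_j)$ grows by more than $0.01$. The algorithm therefore stops in some round $i\le L$, and each $U_j$ is a union of at most $100$ bases.

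Let $\vartheta_i=\delta_*/(LtS_i)$. Our *final solution* gives coefficient $\vartheta_i$ to each earlier solution and the remaining coefficient, which is at least $1-\varepsilon$, to the last one. We keep templates of different solutions separate, and $\lambda$ now denotes the scaled weights. We choose the constants backwards so that $\vartheta_iS_{i-1}\ge303s_{\max}$ for all $i\ge2$.

Let $K^*$ be the union of the guessed sets $K$. For a special template, let $q$ be the restriction of $y$ to $N\setminus K$, and let $x=(1-\varepsilon)q$. The construction gives the following.

**Observation 6.1.**

1. *There are at most $m$ families and $m$ resources.*
2. *The non-special templates of type $j$ weigh $k_j-z_j$, up to an error of at most $1$.*
3. *The non-special templates put total load at most $1$ on $K^*$, and the special vectors $q$ vanish on $K^*$.*
4. *Each proxy forming $U_j$ has donors of total weight at least $s_{\max}$.*

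We now color the items. The set $K^*$ is one color. The color of any other item $u$ records:

- for each family with one-item witnesses and base $B$, whether $f(B\cup\{u\})\ge0.65$;
- for each pair family, whether $u$ is a half, whether $u\in V_1$, and whether $u\in V_2$.

There are $O(1)$ colors. The *capacity* $b_\chi$ of a color $\chi$ is $|\chi|$, except that $K^*$ has capacity $0$.

## 7 Rounding the Final Solution

### 7.1 Sampling

We first define *columns*, which are small sets taken directly from templates. Each column $J$ has a proposal probability $\pi_J$. Columns of different origins are regarded as distinct.

- For every donor $\tau$ of level $\ell$ and every spare item $u$ at that level, there is a column $H\setminus\{u\}$ with $\pi_J=\rho^{3\ell-1}\lambda_\tau$. It becomes satisfying with copies of the proxies in the set $B\cup Q'$ of that level.
- For every $\tau$ in a pair family, its witness is a *reserve column* with $\pi_J=\rho^{301}\lambda_\tau$.

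The columns of $\tau$ have total proposal probability at most $\rho\lambda_\tau$. Hence those through a given item have total at most $\rho$.

The first and second resources of level $\ell$ have *rates* $\gamma=\rho^{3\ell-2}$ and $\gamma=\rho^{3\ell}$, respectively. For a resource $(w,Q)$, let $W$ be the weight of its donors. Define
$$d=\sum_\tau\lambda_\tau x^\tau+\sum_{\text{resources}}\gamma W\Lambda w ,$$
where the first sum includes the special templates. Each template contributes at most $(1-\varepsilon/2)\lambda_\tau y^\tau$ to $d$, so $d\le(1-\varepsilon/2)\mathbf 1$.

Let $X$ contain each item $u$ independently with probability $d_u$. Propose each column $J$ independently with probability $\pi_J$. A proposed column is *accepted* if it avoids $X$ and meets no other proposed column. Its acceptance probability $\sigma_J$ is an explicit product, and $\sigma_J\ge\beta\pi_J$.

An item is *available* if it lies neither in $X$ nor in an accepted column. This happens with probability $p_u=1-d_u-\sum_{J\ni u}\sigma_J\ge\varepsilon/4$.

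For a non-special template, let $\lambda'_\tau$ be $\lambda_\tau$ minus the sum of $\sigma_J$ over its columns. Let $H_J$ be the heavy part from which $J$ comes, and define the *freed capacity*
$$r=\varepsilon\sum_\tau\lambda_\tau q^\tau+\sum_J\sigma_J\mathbf 1_{H_J\setminus J}.$$
Since $2\rho\Lambda\le\varepsilon/2$ and $\rho\Lambda\le\beta/2$, the resources use at most half of it:
$$d\le\sum_\tau\lambda_\tau x^\tau+r/2\qquad\text{and}\qquad\sum_\tau\lambda_\tau x^\tau\le r/\varepsilon. \tag{5}$$
By (2), and since $H\subseteq C$,
$$\sum_\tau\lambda'_\tau\,\mathbb E\mathbf 1_{C^\tau}+\sum_J\sigma_J\mathbf 1_J+\sum_\tau\lambda_\tau x^\tau+r\le\mathbf 1. \tag{6}$$
Moreover, the left side of (6) sums to at most $b_\chi+1$ over each color $\chi$.

**Groups.** Divide the weights $\lambda'_\tau$ among the outcomes of trimming, and give each column the weight $\sigma_J$. Partition the trimmed templates and the columns into *groups*, according to:

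- the family and the witness pattern of the template;
- the pattern of the core or column;
- the role, which is trimmed template, column of level $\ell$, or reserve column.

There are $O(1)$ groups. For a group $g$, let $w_g$ be its weight, $P_g$ its witness pattern, and $P'_g$ its core or column pattern. Let
$$e_\chi=\sum_gw_g\big((P'_g-P_g)_\chi\big)^+ .$$
We have $P'_g\ge P_g$ for groups of trimmed templates. Since witnesses lie in $H$, we also have
$$\sum_gw_g\big((P_g-P'_g)_\chi\big)^+\le r(\chi). \tag{7}$$

Let $\Omega$ be a constant that is sufficiently large compared with $1/\theta$ and with all hidden constants below, none of which depends on $\Omega$. Consider the numbers $w_g$ and $e_\chi+r(\chi)$, and let $M=O(1)$ bound how many there are. For some $s\in\{2,2\Omega,\dots,2\Omega^M\}$, none of them lies strictly between $s$ and $\Omega s$. We set $s_{\max}=2\Omega^{M+1}$.

A group is *large* if $w_g\ge\Omega s$. A color is *rare* if $e_\chi+r(\chi)\le s$. The color $K^*$ is rare, and the patterns of large groups do not use it.

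**Kits and copies.** Apply Lemma 4.2 to each large group $g$ of trimmed templates, and create $\lfloor w_g/G\rfloor$ kits for it. We distribute $X$ among the following *bins*:

- the sets $D_i$ of the kits, with vectors $x_i$;
- $\lfloor\gamma W\rfloor$ bins for each resource $(w,Q)$, with vector $\Lambda w$;
- one bin for each special template, with vector $\lambda_\tau x^\tau$.

These vectors sum to at most $d$. So each item of $X$ can independently choose at most one bin, in such a way that a bin with vector $w$ is distributed as $R(w)$.

Each available item $u$ independently chooses at most one kit. It joins the set $Z$ of a kit with mean core vector $\mu$ with probability $G\mu_u/p_u$. By (5) and (6), these probabilities sum to at most $1$.

**Lemma 7.1.** *Every kit obeys the hypothesis of Lemma 4.2.*

*Proof.* Consider the independent bits that describe $X$ and the proposals. Flipping one bit changes the acceptance of at most $1+1/\varepsilon$ columns, because accepted columns are disjoint. It therefore changes the availability of $O(1)$ items.

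A bit can affect an item $u$ in only three ways. It may be the bit of $u$, or the bit of a column through $u$. Otherwise, it belongs to an item or column meeting a proposed column through $u$. Hence
$$\sum_{\text{bits }h}\Pr[h=1]\cdot\Pr[\text{flipping }h\text{ changes the availability of }u]\le4. \tag{8}$$

Fix a kit of a group $g$ and one of its bins $D$. Let $\zeta=G/w_g$ and $a_u=G\mu_u/p_u$. Then $a_u\le\zeta$, $\sum_ua_u=O(1)$, and $\Pr[u\in D]\le\zeta d_u$. Given the bits and $D$, the set $Z$ is within distance $\sum_ua_u^2=O(\zeta)$ of a Poisson process with intensity $a$ on the available items.

For a test function $\varphi$ with values in $[0,1]$, let $\Psi(w)=\mathbb E[\varphi(\Pi(w),D)\mid D]$. Its first partial derivatives are at most $1$ in absolute value, and its second partial derivatives are at most $2$. Reveal $D$, and then the bits one at a time. The conditional expectation of the intensity is a martingale starting at $G\mu$.

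Reveal $D$ item by item. By (8) and $\Pr[u\in D]\le\zeta d_u$, this moves the martingale by at most $8\zeta\sum_ua_u$ in expected $\ell_1$-norm. Each later step has norm $O(\zeta)$, and by (8) the expected sum of these norms is at most $8\sum_ua_u$.

The first-order terms of the later steps have mean zero. Taylor's theorem thus shows that $\mathbb E\Psi$ changes by $O(\zeta)$ in total. Since $w_g\ge\Omega s$, the total error is at most $\eta$. ∎

**Lemma 7.2.** *With probability at least $0.9$, all of the following hold.*

1. *In each family of weight $W$, the kits yield at least $\sum_gw_g-\theta W/2$ satisfying sets. The sum is over the large groups of trimmed templates of the family.*
2. *Each group $g$ of columns has $w_g\pm O(\sqrt{w_g}+1)$ accepted columns.*
3. *For each color, $|X\cap\chi|\le d(\chi)+O(\sqrt{d(\chi)}+1)$.*
4. *At least half of the bins of each resource are copies of its proxy.*
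5. *For each special agent, its set $K$ and its bin together have value at least $1-1/e-4\varepsilon$.*

*Proof.* A large group $g$ yields at most $w_g$ sets from its kits, and at least $(1-8\eta)w_g$ in expectation. So Markov's inequality gives part 1.

For part 2, flipping a bit changes the count by $O(1)$. As in (8), the corresponding sum over bits for the acceptance of $J$ is $O(\pi_J)=O(\sigma_J)$. The Efron–Stein inequality bounds the variance by $O(w_g)$. Parts 2 and 3 then follow from Chebyshev's inequality.

A resource bin fails to be a copy with probability at most $10^7\xi=10^{-3}/m$, so Markov's inequality gives part 4.

For part 5, the vector of the bin is at least $(1-2\varepsilon)q$. Lemma 2.1, applied to $f(K\cup\cdot)$, gives expected value at least $1-1/e-3\varepsilon$. Lemma 2.3 bounds the variance by $\delta_*$. We conclude by Chebyshev's inequality and a union bound over fewer than $tS_i$ agents. ∎

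The reserve columns need not absorb every absorbable pair, but they absorb almost all of them.

**Lemma 7.3.** *With probability at least $0.9$, the following holds for every pair family of weight $W\ge\Omega s$ and every witness pattern $P$ of a large group of it. For all but a $W^{-5}$ fraction of the ordered pairs $(v,v')$ of distinct items with pattern $P$, the accepted reserve columns of the family absorb $(v,v')$, even after any $5\theta W$ of them are deleted.*

*Proof.* Let $W'=\rho^{301}W$. Couple the proposals with a Poisson process of intensity $\pi_J$ on the reserve columns of the family, so that each of its points is proposed. List the points in random order, and order each witness at random. They are then independent samples from the distribution $\pi$ of Section 5.2.

*Mark* a point if it avoids $X$, using fresh random bits for items that occurred in earlier points. The points, with their marks, remain independent, and each is marked with probability at least $\beta$. Group consecutive points into couples.

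By Lemma 5.3 and the definition of colors, every $(v,v')$ of pattern $P$ is absorbable. So a couple is fully marked and contains an absorber of $(v,v')$ with probability at least $\kappa\beta^2$. By Chernoff bounds, at least $\kappa\beta^2W'/10$ couples have this property, except with probability exponentially small in $W$. By Markov's inequality, with probability at least $0.99$, the exceptional pairs form at most a $W^{-5}$ fraction for every family and pattern.

A marked point is accepted unless it is repeated or meets another proposed column. The expected number of such points is at most $3\rho W'$. With probability at least $0.99$ it is at most $300m\rho W'$ in every family. Finally, $\kappa\beta^2W'/10>300m\rho W'+5\theta W$. ∎

### 7.2 Completing the Allocation

Assume the conclusions of Lemmata 7.2 and 7.3. We first decide exactly how many agents each family serves.

For a family $F$ and a witness pattern $P$, let $n_{F,P}$ be the total weight of the corresponding large groups. We consider only pairs $(F,P)$ with $n_{F,P}>0$.

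In each non-open optimal bundle of type $j$, fix a set $A$ with $|A|\le2$ and $f_j(U_j\cup A)\ge0.64$. We call these sets *optimal witnesses*. Let $h^*_{j,P}$ count those of type $j$ and pattern $P$. Consider the following system in variables $n'\ge0$ and $0\le h\le h^*$:
$$\sum_{F\text{ of type }j}\ \sum_Pn'_{F,P}+\sum_Ph_{j,P}=k_j-z_j\quad\text{for every type }j,$$
$$\sum_{F,P}n'_{F,P}P_\chi+\sum_{j,P}h_{j,P}P_\chi\le b_\chi\quad\text{for every color }\chi. \tag{9}$$

It has the integer solution $(0,h^*)$. By Observation 6.1, the point $(n,0)$ violates it by $O(s)$. Its matrix is one of $O(1)$ possibilities. Lemma 2.5 therefore gives an integer solution with $n'=n\pm O(s)$ and $h=O(s)$. We guess this solution, together with $h_{j,P}$ optimal witnesses for each $j$ and $P$.

Call an item *forbidden* if it lies in a guessed optimal witness, or if it lies in $X$ and has a rare color. By (5) and Lemma 7.2, there are $O(s)\le s_{\max}$ forbidden items. We now prune the sampled sets.

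1. Delete the forbidden items from the bins of the special agents. This costs each of them at most $s_{\max}\delta_*\le\varepsilon$, so they remain satisfied.
2. Discard every copy, accepted column and set produced by a kit that contains a forbidden item.
3. From each large group $g$, *keep* as many of its remaining sets as possible, up to $\lfloor(1-\theta)w_g\rfloor$. Keep nothing from the other groups.

A large group of columns keeps exactly $\lfloor(1-\theta)w_g\rfloor$ sets. Let $\operatorname{miss}(F,P)$ be $n'_{F,P}$ minus the number of sets kept in the corresponding groups. This number is non-negative, since $\theta\Omega s$ exceeds the error $O(s)$. By Lemma 7.2, a family of weight $W$ has
$$\sum_P\operatorname{miss}(F,P)\le2\theta W. \tag{10}$$

Call an item *unused* if it lies outside $K^*$, the kept sets, the remaining copies, the special bins and the guessed optimal witnesses.

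**Lemma 7.4.** *Every color $\chi$ has at least $\sum_{F,P}\operatorname{miss}(F,P)P_\chi$ unused items. If $\chi\ne K^*$ and $|\chi|\ge\Omega s$, it also has at least $\theta|\chi|/2$ unused items.*

*Proof.* Suppose first that $\chi$ is rare. By (7) and the definition of $e_\chi$, every large group has $(P'_g)_\chi=(P_g)_\chi$. No item of $X\cap\chi$ remains in a kept set, copy or special bin through the bins. The first claim is therefore exactly (9).

Now suppose $\chi$ is not rare. The used and required items of color $\chi$ number at most
$$\sum_gw_g(P_g)_\chi+(1-\theta)\sum_gw_g(P'_g-P_g)_\chi+|X\cap\chi|+O(s).$$
Here we use the upper bound on the number of kept sets when $(P'_g-P_g)_\chi\ge0$. When this entry is negative, $g$ is a group of columns, and we use the exact number.

By (7), this expression is at most
$$\sum_gw_g(P'_g)_\chi-\theta e_\chi+\theta r(\chi)+|X\cap\chi|+O(s).$$
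By (5), (6) and Lemma 7.2, it is in turn at most
$$b_\chi-\theta e_\chi-(\tfrac12-\theta)r(\chi)+O\big(\sqrt{r(\chi)}\big)+O(s).$$
This is at most $b_\chi$, because $e_\chi+r(\chi)\ge\Omega s$.

For the second claim, (5) gives $d\le(1-\varepsilon/4)(\sum_\tau\lambda_\tau x^\tau+r)$. Each group keeps at most $(1-\theta)w_g$ sets. So (6) bounds the number of used items by $(1-\theta)|\chi|+O(\sqrt{|\chi|})+O(s)$, which is at most $(1-\theta/2)|\chi|$. ∎

We are ready to serve every agent.

*Proof of Theorem 1.2.* We create $\operatorname{miss}(F,P)$ further sets for each $(F,P)$, each time consuming unused items of pattern $P$. By Lemma 7.4, enough items always remain.

We begin with the pair families, in increasing order of weight. Consider such a family, of weight $W\ge\Omega s$, and a color $\chi$ of the pattern $P$. At least a $W^{-2}$ fraction of $\chi$ is still unused. This is immediate if $|\chi|\le W^2$. Otherwise, it follows from Lemma 7.4, since by (10) we have consumed at most $4m\theta W\le\theta|\chi|/4$ items so far.

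Hence the unused ordered pairs of pattern $P$ form at least a $W^{-4}/2$ fraction of all such pairs. One of them obeys the conclusion of Lemma 7.3. At most $\theta W$ accepted reserve columns of the family were not kept, and at most $4\theta W$ were used in earlier absorptions. So one or two intact kept reserve columns absorb this pair. Regrouping the items increases the number of pairs by one.

For a family with witnesses of size at most one, take any unused items of pattern $P$. By the definition of colors, they have value at least $0.65$ together with the base.

By Observation 5.2, it remains to add copies to the columns, the new sets and the optimal witnesses. Consider a resource of rate $\gamma$ and donor weight $W$ whose copies are needed. Then $W\ge\Omega s$, either because a large group consists of its donors or by Observation 6.1. At least $\gamma W/2-O(s)$ of its copies remain. The demand for them is at most:

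- $2\rho\gamma W/\varepsilon$ from columns of its own or later levels;
- $(\rho^{301}+2\theta)W$ from reserve columns and new sets, by (10);
- $O(s)$ from the optimal witnesses.

Since $\gamma\ge\rho^{300}$, the supply suffices.

We have obtained disjoint satisfying sets. For type $j$ their number is $z_j+\sum n'_{F,P}+\sum h_{j,P}=k_j$. The rounding succeeds with probability at least $0.8$, and repetition amplifies this. Leftover items are assigned arbitrarily. ∎

## A Hardness

*Proof of Theorem 1.3.* Fix a small constant $\zeta>0$ and an integer $k\ge(2/\zeta)\ln(1/\zeta)$. Partition $n=kc$ items uniformly at random into sets $P_1,\dots,P_k$ of size $c$. Let $\psi(x)=e^{-x}$ on $[0,\zeta]$, and let $\psi(x)=e^{-\zeta}(1+\zeta-x)$ on $[\zeta,1]$. Give $k$ agents the valuation
$$f(S)=\min\Big\{1-\zeta,\ 1-\prod_i\psi(|S\cap P_i|/c)\Big\}.$$
Since $\psi$ is non-negative, decreasing and convex, $f$ is monotone and submodular. The optimum is $1-\zeta$, attained by the sets $P_i$.

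Let $f_0(S)=\min\{1-\zeta,\,1-e^{-|S|/c}\}$. If $|S|\ge k\zeta c/2$, then $f(S)=f_0(S)$, because $\psi(x)\le e^{-x}$. For a fixed smaller set $S$, Hoeffding's inequality shows that every $|S\cap P_i|$ is at most $\zeta c$, except with probability $ke^{-\zeta^2c/2}$. In that case $f(S)=f_0(S)$ again.

So, with high probability, a deterministic algorithm making $2^{o(n)}$ queries sees only values of $f_0$, and its output bundles also have their $f_0$-values. One of these bundles has at most $c$ items, and thus value at most $1-1/e$. Taking $\zeta$ small and applying Yao's principle proves the theorem. ∎
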